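\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rar}{\R^2\rtimes_A\R}
\newcommand{\raz}{\R^2\rtimes_A\{0\}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sharp height estimates for the mean curvature equation on semidirect products $\rar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a semidirect product $\rar$ with its canonical left invariant metric and $\tau=\tr(A)>0$. We prove that if a $\pi$-graph over a bounded convex domain $\Omega$ has non-negative mean curvature and its boundary lies at height at most $k$, then its maximum height $h$ satisfies $e^{\tau h}\leq e^{\tau k}+\tau^2|\Omega|/4\pi$. The constant is optimal for every $A$, and equality holds only for totally geodesic disks of hyperbolic space. Without convexity, the inequality holds with a constant larger by a factor $2/\sqrt3$. We also find, for every $A$, the exact supremum of the heights of such graphs over bounded domains in a given strip. As applications, we obtain the asymptotic order of the oscillation of minimal graphs with constant boundary values, and we show that minimal $\pi$-graphs need not be stable or determined by their boundary.
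\end{abstract}

\section{Introduction}

The semidirect products $\rar$ include Euclidean and hyperbolic space, $\mathbb H^2\times\R$, $\mathrm{Nil}_3$, $\mathrm{Sol}_3$ and every simply connected non-unimodular metric Lie group of dimension three (see W.~Meeks and J.~P\'erez \cite{MP}). Their horizontal planes have constant mean curvature $\tau/2$, where $\tau=\tr(A)$. When $\tau\leq0$, a compact $\pi$-graph $z=u(x,y)$ with mean curvature $H\geq0$ is highest on its boundary. When $\tau>0$, as we assume from now on, it may rise above its boundary, and we want to know by how much.

A.~Ramos \cite[Theorem 3.2]{R} proved that, for a bounded convex domain $\Omega$ of diameter $d$ and any $\alpha\in\R$, there is a constant $C=C(A,d,\alpha)$ such that $H\geq0$ implies
\begin{equation}\label{ramos}
\sup_\Omega u\leq\max\Big\{\sup_{\partial\Omega}u,\,\alpha\Big\}+C.
\end{equation}
The other estimate of this kind that we know of appears in the proof of Theorem~3.3 of W.~Meeks, P.~Mira and J.~P\'erez \cite{MMP}. They bound the height of certain stable minimal disks by means of the area $|\Omega|$, with a non-explicit constant that comes from curvature estimates. For Poisson's equation and for surfaces of $\R^3$, sharp bounds for the height in terms of an area are classical, see G.~Talenti \cite{T} and R.~L\'opez and S.~Montiel \cite{LM}. Their proofs use the flux of the vertical direction across each level curve. That flux is not conserved on $\rar$, and the conformal structure of the horizontal planes changes with the height.

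In Section~\ref{secHE} we use the flux of the two \emph{horizontal} Killing fields instead, and prove our main result, Theorem~\ref{main}: if $\Omega$ is convex, $H\geq0$ and $u\leq k$ on $\partial\Omega$, then
\begin{equation}\label{intro}
\sup_\Omega u\leq\frac1\tau\ln\Big(e^{\tau k}+\frac{\tau^2}{4\pi}|\Omega|\Big).
\end{equation}
The matrix enters only through its trace, the constant $\tau^2/4\pi$ cannot be lowered for any $A$, and equality characterizes totally geodesic disks of hyperbolic space. It follows that \eqref{ramos} holds, on every bounded domain, with
\begin{equation}\label{bestC}
C=\frac1\tau\ln\Big(1+\frac{\tau^2d^2}{16}e^{-\tau\alpha}\Big),
\end{equation}
and that for each $\tau,d,\alpha$ this is the least constant valid for all matrices of trace $\tau$.

Section~\ref{secStrip} contains two further estimates. Theorem~\ref{strip} gives the exact height bound over bounded domains in a strip, for each matrix, direction, width and boundary level. Theorem~\ref{nonconvex} extends \eqref{intro} to arbitrary bounded domains, with $2\sqrt3\,\pi$ in place of $4\pi$. We have not been able to decide whether this loss is necessary.

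In Section~\ref{secOsc} we study the dependence on the boundary level. The parameter $\alpha$ can be removed from \eqref{ramos} for all diameters if and only if $\det(A)<0$. This corrects two statements of \cite{R}, see Remark~\ref{correction}. For these matrices we also answer in the negative the questions on stability and uniqueness of minimal $\pi$-graphs raised in the introduction of \cite{R}.

\section{Semidirect products $\rar$}\label{secrar}

We recall what we need from \cite{MP,MMP}. The group $\rar$ is $\R^2\times\R$ with product and canonical left invariant metric
\[
(p_1,z_1)*(p_2,z_2)=(p_1+e^{Az_1}p_2,\,z_1+z_2),\qquad ds^2=|e^{-Az}dp|^2+dz^2 .
\]
Norms, areas and diameters in $\R^2=\raz$ are Euclidean, $\norm{\cdot}$ is the operator norm, and $a\times b=\det(a,b)$. Horizontal translations and the maps $(p,z)\mapsto(e^{At}p,z+t)$ are isometries. Vertical planes are minimal, so vertical cylinders over convex curves are mean convex. If $A+A^T=\tau I$, the substitution $Y=\frac2\tau e^{\tau z/2}$ gives $ds^2=\frac{4}{\tau^2Y^2}(|dp|^2+dY^2)$, which is hyperbolic space.

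The $\pi$-graph of $u:\Omega\to\R$ is $\{(p,u(p));\ p\in\Omega\}$. We will produce minimal $\pi$-graphs with the next two results.

\begin{theorem}[Theorem 1, \cite{MY}]\label{MY}
Let $M$ be a compact region of a Riemannian $3$-manifold, bounded by finitely many $C^2$ faces that meet at interior angles less than $\pi$ and whose mean curvature vectors vanish or point inwards. Every smooth Jordan curve in $\partial M$ that is null-homotopic in $M$ bounds an embedded minimal disk in $M$.
\end{theorem}

\begin{theorem}[Theorem 3.3, \cite{MMP}]\label{rado}
Let $\Delta\subseteq\R^2$ be a bounded convex domain and $k\in\R$. The curve $\partial\Delta\times\{k\}$ bounds a disk of finite least area in $\rar$. Every compact minimal disk with this boundary is the $\pi$-graph of a function in $C^\infty(\Delta)\cap C^0(\overline\Delta)$. If $\partial\Delta$ is smooth, the disk projects diffeomorphically onto $\overline\Delta$.
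\end{theorem}

In the last case the function is smooth on $\overline\Delta$, by boundary regularity \cite{HH}.

\section{Mean curvature equation and the sharp height estimate}\label{secHE}

The area of the $\pi$-graph of $u$ is $\int F(u,Du)$, where
\[
F(z,q)=e^{-\tau z}W,\qquad W=\sqrt{1+|e^{A^Tz}q|^2}.
\]
Its mean curvature $H$ for the upward orientation is therefore given by the quasilinear elliptic operator
\[
Q(u)=\operatorname{div}\big(F_q(u,Du)\big)-F_z(u,Du)=2He^{-\tau u}.
\]
At a critical point of $u$,
\begin{equation}\label{crit}
Q(u)=e^{-\tau u}\Big(\tr\big(e^{Au}e^{A^Tu}D^2u\big)+\tau\Big).
\end{equation}
In particular, solutions of $Q(u)=0$ have no interior local minimum. For a bounded domain $\Omega$ and $k\in\R$, let
\[
\cS(\Omega,k)=\{u\in C^2(\Omega)\cap C^0(\overline\Omega);\ Q(u)\geq0\text{ in }\Omega,\ u\leq k\text{ on }\partial\Omega\}.
\]

To a function $u$ we associate the angle $\phi\in[0,\pi/2)$ with $\cos\phi=1/W$, and the following function and $\R^2$-valued $1$-form:
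\[
P=F-\langle F_q,Du\rangle=e^{-\tau u}\cos\phi,\qquad \omega=(\omega_1,\omega_2)=P\,dp+F_q\,du .
\]
In positive orthonormal coordinates $p=(x,y)$,
\[
\omega_1=(F-u_yF_{q_2})\,dx+u_yF_{q_1}\,dy,\qquad \omega_2=u_xF_{q_2}\,dx+(F-u_xF_{q_1})\,dy .
\]
Up to sign, these are the flux forms of the Killing fields $\partial_y$ and $\partial_x$. Direct computation gives
\begin{equation}\label{omega}
d\omega=Q(u)\,dp\wedge du,\qquad \omega_1\wedge\omega_2=PF\,dx\wedge dy=e^{-2\tau u}\,dx\wedge dy .
\end{equation}

Now fix a unit vector $\xi$, and put $x=\langle\xi,p\rangle$ and $m(z)=|e^{A^Tz}\xi|$. For solutions of $Q=0$ that depend only on $x$, the function $P$ is constant. Hence the solution $f_h(x)$ with $f_h(0)=h$ and $f_h'(0)=0$ is given by
\begin{equation}\label{arch}
|x|=X_h(f_h(x)),\qquad X_h(z)=\int_z^h\frac{m(t)\,dt}{\sqrt{e^{2\tau(h-t)}-1}} .
\end{equation}
We call its graph the \emph{arch} of height $h$. On it, $P\equiv e^{-\tau h}$.

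\begin{theorem}\label{main}
Let $A\in M_2(\R)$ have trace $\tau>0$. Let $\Omega\subseteq\raz$ be a bounded domain with convex hull $\Delta$. Then every $u\in\cS(\Omega,k)$ satisfies
\begin{equation}\label{eqmain}
\sup_\Omega u\leq\frac1\tau\ln\Big(e^{\tau k}+\frac{\tau^2}{4\pi}|\Delta|\Big).
\end{equation}
Equality holds if and only if $A+A^T=\tau I$, $\Omega$ is a disk $\{|p-p_0|<r\}$, and
\begin{equation}\label{hemi}
e^{\tau u}=e^{\tau k}+\frac{\tau^2}{4}\big(r^2-|p-p_0|^2\big).
\end{equation}
\end{theorem}

\begin{remark}\label{sharp}
The constant $\tau^2/4\pi$ is optimal for each fixed $A$. Indeed, if $0<a<\tau/4$, then \eqref{crit} shows that $u=-a|p|^2$ has $Q(u)>0$ on small disks $\{|p|\leq r\}$. Here $k=-ar^2$, and $(e^{\tau\sup u}-e^{\tau k})/\pi r^2\to\tau a/\pi$ as $r\to0$. By the next proposition, the constant remains optimal for minimal graphs.
\end{remark}

The first step is to replace $u$ by a minimal graph that is nowhere steeper than the arches of the same height. This is a gradient bound in the spirit of L.~Payne and G.~Philippin \cite{PP} and L.~Modica \cite{Mo}.

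\begin{proposition}\label{replace}
Let $u\in\cS(\Omega,k)$ and let $\Delta\supseteq\Omega$ be any bounded convex domain. There is $v\in C^\infty(\Delta)\cap C^0(\overline\Delta)$ with $Q(v)=0$, $v=k$ on $\partial\Delta$ and $v\geq u$ on $\Omega$, whose function $P$ satisfies
\begin{equation}\label{grad}
P\geq e^{-\tau\max v}.
\end{equation}
\end{proposition}

\begin{proof}
We first prove the gradient bound on smooth domains.

\begin{claim}\label{cl1}
Let $D$ be a bounded convex domain whose boundary is smooth and has positive curvature. If $v\in C^\infty(\overline D)$ solves $Q(v)=0$ and is constant on $\partial D$, then \eqref{grad} holds.
\end{claim}

\noindent\emph{Proof of Claim \ref{cl1}.} Where $Dv\neq0$, write $Dv=-|Dv|\,n$, with $n=(\cos\theta,\sin\theta)$, and let $T=(-\sin\theta,\cos\theta)$. Let $m=m(\theta,v)=|e^{A^Tv}n|$. As a function of $\theta$, this is the support function of an ellipse, so $m+m_{\theta\theta}>0$. With $S=\sqrt{e^{-2\tau v}-P^2}>0$, we have
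\[
|Dv|=\frac{S}{Pm},\qquad F_q=-S\,(mn+m_\theta T).
\]
Thus, modulo multiples of $dv$,
\[
dF_q=\frac PS(mn+m_\theta T)\,dP-S(m+m_{\theta\theta})\,T\,d\theta .
\]
By \eqref{omega}, $dP\wedge dp+dF_q\wedge dv=0$. Evaluating on the pair $(n,T)$ gives
\[
n(P)\,T-T(P)\,n+T(P)\Big(n+\frac{m_\theta}{m}T\Big)-|Dv|S(m+m_{\theta\theta})\,T(\theta)\,T=0 .
\]
Next, the identity $d(dv)=0$ reads
\[
n(\theta)=T(\ln|Dv|)=-\frac{e^{-2\tau v}}{PS^2}T(P)-\frac{m_\theta}{m}T(\theta).
\]
In terms of the vector field $Z=n+\frac{m_\theta}{m}T$, these two equations are
\begin{equation}\label{system}
Z(P)=a\,T(\theta),\qquad Z(\theta)=-b\,T(P),
\end{equation}
where $a=|Dv|S(m+m_{\theta\theta})>0$ and $b=e^{-2\tau v}/(PS^2)>0$. Writing $[Z,T]=c_1Z+c_2T$ and eliminating $\theta$, we get
\[
Z\big(a^{-1}Z(P)\big)+T\big(b\,T(P)\big)=-c_1b\,T(P)+c_2a^{-1}Z(P).
\]
So on $\{Dv\neq0\}$ the function $P$ solves a linear elliptic equation with no term of order zero.

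Suppose that $\min P<e^{-\tau\max v}$, and let $K\subseteq\overline D$ be the set where the minimum is attained. At a critical point of $v$ we have $P=e^{-\tau v}$, so $Dv\neq0$ on $K$. At a point of $K\cap\partial D$, the vector $n$ is the outer normal, since $v$ has no interior minimum. There $T(P)=0$ and $T(\theta)$ is the curvature of $\partial D$, so \eqref{system} gives $n(P)>0$. This is impossible at a minimum. Hence $K$ is a non-empty compact subset of $D$. It is also open, by the strong maximum principle, a contradiction.\hfill$\diamondsuit$

\medskip

Choose domains $D_j\supseteq\overline\Delta$ as in the claim, converging to $\Delta$ in the Hausdorff distance, and regular values $k_j\downarrow k$ of $u$. Let $\psi_j$ equal $\max\{u,k_j\}$ on $\Omega$ and $k_j$ elsewhere.

There is an arch that lies strictly above the graph of $\psi_j$ over $\overline{D_j}$ for all $j$. Indeed, given $h$ we may choose $\xi$ with $m(h)=\norm{e^{Ah}}\geq e^{\tau h/2}$. Then $X_h(h-1)\geq c\,e^{\tau h/2}$ with $c=c(A)>0$, and it is enough to take $h$ large.

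The part of $\overline{D_j}\times\R$ between the graph of $\psi_j$ and this arch is a topological ball to which Theorem~\ref{MY} applies. Together with Theorem~\ref{rado}, this yields uniformly bounded functions $v_j\in C^\infty(\overline{D_j})$ with $Q(v_j)=0$, $v_j\geq\psi_j$ and $v_j=k_j$ on $\partial D_j$. By Claim~\ref{cl1}, they are uniformly Lipschitz. By interior elliptic estimates, a subsequence converges uniformly on $\overline\Delta$ and smoothly on compact subsets of $\Delta$ to a solution $v$. The Lipschitz bound gives $v=k$ on $\partial\Delta$ and $\max v_j\to\max v$, so \eqref{grad} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be given by Proposition~\ref{replace} on the convex hull $\Delta$. Put $h=\max v>k$ and $\ve=e^{-\tau h}$. For $t\in(k,h)$, write $\lambda=e^{-\tau t}$ and
\[
N(t)=\int_{\{v>t\}}\big(e^{-2\tau v}-\ve^2\big)\,dx\,dy>0,\qquad G(t)=\int_{\{v=t\}}\frac{d\ell}{|Dv|},
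\]
where $d\ell$ is Euclidean arc length and $G$ is defined at regular values. The heart of the proof is the following isoperimetric inequality. It uses Steiner's device of cutting a closed curve into two halves, as A.~Akopyan and R.~Karasev \cite{AK} do for the symplectic action.

\begin{claim}\label{cl2}
For every regular value $t\in(k,h)$, we have $4\pi N\leq\lambda(\lambda-\ve)^2G^2$. If equality holds, then $\{v=t\}$ is connected and $\cos^2\phi=\ve/\lambda$ on it.
\end{claim}

\noindent\emph{Proof of Claim \ref{cl2}.} Since $v$ has no interior minimum, each component $U$ of $\{v>t\}$ is a disk. Parametrize $\partial U$ counterclockwise by $\sigma:[0,G_U]\to\R^2$ with $|\dot\sigma|=|Dv|$, so that $\sum_UG_U=G$.

By \eqref{omega}, $\omega=d\Psi$ for a map $\Psi:\overline U\to\R^2$ with Jacobian $e^{-2\tau v}$. The closed curve $\sigma^*=\Psi\circ\sigma$ therefore has signed area $\int_Ue^{-2\tau v}$. As $v$ is constant along $\sigma$, its velocity is $\dot\sigma^*=P\dot\sigma$.

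The signed area of a closed curve $c$ is $\frac12\iint_{s<s'}\dot c(s)\times\dot c(s')\,ds\,ds'$. Let $I_1,I_2$ be the two halves of $[0,G_U]$. The pairs in $I_1\times I_2$ contribute nothing to this integral, because $\int_{I_1}\dot c=-\int_{I_2}\dot c$. Denoting evaluation at $s'$ by a prime, we obtain
\begin{equation}\label{double}
\int_U\big(e^{-2\tau v}-\ve^2\big)=\frac12\sum_{i=1}^2\iint_{\substack{s,s'\in I_i\\ s<s'}}(PP'-\ve^2)\,\dot\sigma\times\dot\sigma'\,ds\,ds' .
\end{equation}

Let $J$ be the rotation by $\pi/2$. Then $\dot\sigma=\pm JDv$ and $e^{-At}J=\lambda Je^{A^Tt}$, so $e^{-At}\dot\sigma$ has length $\lambda\tan\phi$. Let $\vartheta$ be its argument. Since $\det e^{At}=1/\lambda$ and $P=\lambda\cos\phi$, the integrand in \eqref{double} is $\kappa\sin(\vartheta'-\vartheta)$, where
\[
\kappa=\lambda(PP'-\ve^2)\tan\phi\tan\phi'=\lambda\sin\phi\sin\phi'\Big(\lambda^2-\frac{\ve^2}{\cos\phi\cos\phi'}\Big).
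\]
The gradient bound \eqref{grad} gives $\kappa\geq0$. With $\zeta=\cos\phi\cos\phi'$ we have $\sin\phi\sin\phi'\leq1-\zeta$, and so
\begin{equation}\label{kernel}
0\leq\kappa\leq\lambda(1-\zeta)\Big(\lambda^2-\frac{\ve^2}{\zeta}\Big)\leq\lambda(\lambda-\ve)^2 .
\end{equation}
The value $\lambda(\lambda-\ve)^2$ is attained only if $\phi=\phi'$ and $\zeta=\ve/\lambda$.

From the Fourier series $|\sin\vartheta|=\frac2\pi-\frac4\pi\sum_{j\geq1}\frac{\cos2j\vartheta}{4j^2-1}$ we get, for $I=I_1$ or $I_2$,
\[
\iint_{I\times I}|\sin(\vartheta'-\vartheta)|=\frac2\pi|I|^2-\frac4\pi\sum_{j\geq1}\frac{\big|\int_Ie^{2\mathrm{i}j\vartheta}\big|^2}{4j^2-1}\leq\frac{G_U^2}{2\pi}.
\]
Hence \eqref{double} is at most $\lambda(\lambda-\ve)^2G_U^2/4\pi$. Summing over the components proves the inequality.

In case of equality there is only one component, and $\kappa=\lambda(\lambda-\ve)^2$ whenever $s,s'$ lie in the same half and $\sin(\vartheta'-\vartheta)\neq0$. Moreover, $\vartheta$ is constant on neither half, so every $s$ belongs to such a pair. Thus $\cos^2\phi=\ve/\lambda$ along the curve.\hfill$\diamondsuit$

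\medskip

By the coarea formula, $-\frac{d}{dt}N\geq(\lambda^2-\ve^2)G$ almost everywhere. With Claim~\ref{cl2}, this gives
\[
-\frac{d}{dt}\sqrt N\geq\sqrt\pi\,\frac{\lambda+\ve}{\sqrt\lambda}=-\frac{d}{dt}\Big(\frac{2\sqrt\pi}{\tau}\,\frac{\lambda-\ve}{\sqrt\lambda}\Big).
\]
Since $\sqrt N$ is non-increasing, integration from $t$ to $h$ yields
\begin{equation}\label{Nlow}
N\geq\frac{4\pi(\lambda-\ve)^2}{\tau^2\lambda}.
\end{equation}
Using Claim~\ref{cl2} once more, we find $G(t)\geq\frac{4\pi}{\tau}e^{\tau t}$ at every regular value. Therefore
\[
|\Delta|\geq\int_k^hG(t)\,dt\geq\frac{4\pi}{\tau^2}\big(e^{\tau h}-e^{\tau k}\big),
\]
and \eqref{eqmain} follows from $u\leq v$.

\medskip

Suppose now that equality holds in \eqref{eqmain}. Then $u$ and $v$ touch at an interior point of $\Omega$, so $u=v$ on $\Omega$ by the strong maximum principle. As $v>k$ in $\Delta$, we get $\Omega=\Delta$. Also $G=4\pi/(\tau\lambda)$ for almost every $t$, so \eqref{Nlow} forces equality in Claim~\ref{cl2} for those $t$. The corresponding level curves are dense in $\Delta$, because $v$ is nowhere locally constant. Hence
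\[
P=\sqrt\ve\,e^{-\tau v/2},\qquad\tan^2\phi=e^{\tau(h-v)}-1\qquad\text{in }\Delta .
\]
So every $t\in(k,h)$ is a regular value, with connected level curve. By the first equation of \eqref{system}, this curve has radius of curvature $\rho(t)(m+m_{\theta\theta})$, where $\rho=\frac2\tau\tan\phi$. Its support function is then $\rho(t)m(\theta,t)+\langle p_0(t),n\rangle$ for some point $p_0(t)$.

The $t$-derivative of the support function is $-1/|Dv|=-m\cot\phi$. Comparing the parts that are odd in $n$ shows that $p_0$ is constant. Comparing the even parts shows that $m_t/m$ does not depend on $\theta$. But $m_t/m=\langle A^T\eta,\eta\rangle/|\eta|^2$ for $\eta=e^{A^Tt}n$, so $A+A^T=\tau I$ and $m=e^{\tau t/2}$. The level curves are thus concentric circles of radius $\frac2\tau\sqrt{e^{\tau h}-e^{\tau t}}$, which is \eqref{hemi}.

Conversely, if $A+A^T=\tau I$, then \eqref{hemi} describes part of a hemisphere $|p-p_0|^2+Y^2=\text{const}$ in the half-space model. It is totally geodesic and attains equality.
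\end{proof}

\begin{corollary}
Inequality \eqref{ramos} holds with the constant \eqref{bestC} for every bounded domain $\Omega$ of diameter $d$ and every $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ with $Q(u)\geq0$. If $A+A^T=\tau I$, no smaller constant works, for any $d$ and $\alpha$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} with $k=\max\{\sup_{\partial\Omega}u,\alpha\}$, and use the isodiametric inequality $|\Delta|\leq\pi d^2/4$. Equality is attained by \eqref{hemi} with $k=\alpha$ and $r=d/2$.
\end{proof}

\section{Height estimates on strips and on non-convex domains}\label{secStrip}

In this section we look at a graph from a horizontal direction and bound the length of its silhouette. This is a flux argument of the type introduced by H.~Jenkins and J.~Serrin \cite{JS}; see \cite{DMN} for general Killing graphs.

Fix a unit vector $\xi$ and positive orthonormal coordinates $(x,y)$ with $x=\langle\xi,p\rangle$, and let $m(z)=|e^{A^Tz}\xi|$. For a Lipschitz function $g$ on an interval $I$, write
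\[
F[g]=e^{-\tau g}\sqrt{1+m(g)^2(g')^2},\qquad\cL(g)=\int_IF[g]\,dx .
\]
If $g\leq h$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
F[g]\geq e^{-\tau h}+m(g)|g'|\sqrt{e^{-2\tau g}-e^{-2\tau h}},
\end{equation}
with equality exactly where the function $P$ of $g$ equals $e^{-\tau h}$.

\begin{lemma}\label{flux}
Let $I$ be a compact interval with $\overline\Omega\subseteq\operatorname{int}(I)\times\R$, and let $u\in\cS(\Omega,k)$. Let $f=f(x)$ be smooth near $I$, with $Q(f)\geq0$ and $f>u$ on $\partial\Omega$. Let $\psi$ equal $\max\{u,f\}$ on $\Omega$ and $f$ elsewhere, and set
\[
g(x)=\max_y\psi(x,y),\qquad v(x,y)=\max_{s\geq0}\psi(x,y+s).
\]
Then, for every smooth $\chi:\R\to[0,\infty)$,
\[
\int_I\chi(g)F[g]\,dx-\int_I\chi(f)F[f]\,dx\leq\int_{I\times\R}\chi'(v)\,P_v\,|v_y|\,dx\,dy,
\]
where $P_v$ is the function $P$ of $v$.
\end{lemma}

\begin{proof}
The set $\{u\geq f\}$ is compact in $\Omega$. Hence $\psi$ is Lipschitz and semiconvex, and so is $v$, being a supremum of translates of $\psi$. The function $v$ is non-increasing in $y$. It equals $g$ for $y\ll0$, and it equals $f$ for $y\gg0$ and for $x$ near $\partial I$. At each point, $v$ is touched from below by $f$ or by a translate of $u$. So $Q(v)\geq0$ wherever $v$ has a second order Taylor expansion, which is almost everywhere by Alexandrov's theorem.

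Let $\tilde v,\tilde g,\tilde f$ be the convolutions of $v,g,f$ with a small non-negative mollifier of the plane. Then $\tilde v_y\leq0$, and by \eqref{omega} the form $\omega_1$ of $\tilde v$ satisfies
\[
d\big(\chi(\tilde v)\omega_1\big)=\big(\chi'(\tilde v)P_{\tilde v}-\chi(\tilde v)Q(\tilde v)\big)|\tilde v_y|\,dx\wedge dy .
\]
Stokes' theorem on a long rectangle $I\times[-R,R]$ gives
\[
\int_I\chi(\tilde g)F[\tilde g]-\int_I\chi(\tilde f)F[\tilde f]=\int\chi'(\tilde v)P_{\tilde v}|\tilde v_y|-\int\chi(\tilde v)Q(\tilde v)|\tilde v_y| .
\]
As the mollifier shrinks, the first three integrals converge by dominated convergence. The last integrand is uniformly bounded from below, by semiconvexity, and converges almost everywhere to $\chi(v)Q(v)|v_y|\geq0$. Fatou's lemma finishes the proof.
\end{proof}

Given $w>0$ and $k\in\R$, define for $h\geq k$
\[
E(h)=2we^{-\tau h}+2\int_k^hm(z)\sqrt{e^{-2\tau z}-e^{-2\tau h}}\,dz .
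\]
Let $h_*=h_*(\xi,w,k)$ be the smallest point where $E$ attains its infimum, with $h_*=\infty$ if there is none. Note that
\begin{equation}\label{Eprime}
E'(h)=2\tau e^{-\tau h}\big(X_h(k)-w\big).
\end{equation}
So the critical points of $E$ correspond to the arches that span the lines $\{x=\pm w,\ z=k\}$. There may be several, and the next theorem shows that the relevant one is the one of least area. Energy conditions of this kind are known for semilinear equations \cite{DS}.

\begin{theorem}\label{strip}
Let $\Omega$ be a bounded domain with $\overline\Omega\subseteq\{|\langle\xi,p\rangle|<w\}$. Then every $u\in\cS(\Omega,k)$ satisfies $u\leq h_*$. Conversely, for every $h_0<h_*$ there is a minimal $\pi$-graph over a closed rectangle in this strip, with boundary value $k$, that rises above $h_0$.
\end{theorem}

\begin{proof}
Suppose $h_*<\infty$. By \eqref{Eprime}, $h_*>k$ and $X_{h_*}(k)=w$. Take $I=[-w,w]$ and $f=f_{h_*}$. Equality holds in \eqref{CS} for $f$, so $\cL(f)=E(h_*)$. Let $g$ be as in Lemma~\ref{flux} and $h=\max g$. The function $g$ goes from $k$ to $h$ and back. So \eqref{CS} and the lemma with $\chi=1$ give
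\[
E(h)\leq\cL(g)\leq\cL(f)=E(h_*)\leq E(h).
\]
Thus \eqref{CS} is an equality almost everywhere, that is, the function $P$ of $g$ equals $e^{-\tau h}$. Near $\pm w$ we have $g=f$, so $h=h_*$. This proves $u\leq h_*$.

For the converse, let $k<h_0<h_1<h_*$. There is $h_2>h_1$ such that
\begin{equation}\label{gap}
E(h_2)<\min_{[k,h_1]}E .
\end{equation}
We decrease $w$ slightly, keeping \eqref{gap}, and then replace $h_2$ by a minimizer of $E$ on $[k,h_2]$. Now $E'(h_2)\leq0$, so $X_{h_2}(k)\leq w$. Inserting a horizontal segment between the two halves of $f_{h_2}$, we obtain a Lipschitz function $g$ on $[-w,w]$ with $g(\pm w)=k$ and $\cL(g)=E(h_2)$.

Let $u_n$ be the least area graph over $R_n=[-w,w]\times[-n,n]$ with boundary value $k$, given by Theorem~\ref{rado}. Comparing it with the graph of $\min\{g(x),k+n-|y|\}$, we get
\begin{equation}\label{upper}
\int_{R_n}F(u_n,Du_n)\leq2nE(h_2)+O(1).
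\end{equation}

Give the half-plane $\{(x,z);\ z<h_1\}$ the metric $e^{-2\tau z}(dx^2+m^2dz^2)$. As in \eqref{CS}, a curve from $(-w,k)$ to $(w,k)$ with maximum height $h$ has length at least $E(h)$. By \eqref{gap}, the distance between these points exceeds $E(h_2)$. Mollify the distance function from $(-w,k)$ and multiply it by a constant slightly less than $1$. This gives a smooth function $\delta(x,z)$ on $[-w,w]\times[k,h_0]$ with
\[
\delta_x^2+\delta_z^2/m^2\leq e^{-2\tau z},\qquad\delta(w,k)-\delta(-w,k)>E(h_2).
\]
Projecting $e^{A^Tz}q$ onto $e^{A^Tz}\xi$ shows that $|e^{A^Tz}q|\geq m(z)|q_1+\beta(z)q_2|$ for a smooth function $\beta$. Hence, if $u=u_n$ satisfies $u\leq h_0$, then
\[
F(u,Du)\geq\delta_x+\delta_z\,(u_x+\beta u_y)=\frac{\partial}{\partial x}\big[\delta(x,u)\big]+\frac{\partial}{\partial y}\int_k^u\delta_z(x,t)\beta(t)\,dt .
\]
The function $u_n$ is continuous on $R_n$, belongs to $W^{1,1}$ and equals $k$ on $\partial R_n$. So its area is at least $2n\big(\delta(w,k)-\delta(-w,k)\big)$, which contradicts \eqref{upper} for large $n$.
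\end{proof}

Lemma~\ref{flux} also gives an estimate by the area of the domain itself, in place of the area of its convex hull.

\begin{theorem}\label{nonconvex}
Let $\Omega$ be any bounded domain. Every $u\in\cS(\Omega,k)$ satisfies
\[
\sup_\Omega u\leq\frac1\tau\ln\Big(e^{\tau k}+\frac{\tau^2}{2\sqrt3\,\pi}|\Omega|\Big).
\]
\end{theorem}

\begin{proof}
Assume $h=\max u>k$, and put $\ve=e^{-\tau h}$ and $S(z)=\sqrt{e^{-2\tau z}-\ve^2}$. Apply Lemma~\ref{flux} with a constant $f\in(k,h)$ and a non-decreasing $\chi$ that vanishes on $(-\infty,f]$. By \eqref{CS} and the identity $\int\chi(g)\,dx=\int\chi'(v)|v_y|\,dx\,dy$,
\[
2\int_k^h\chi\,m\,S\,dz\leq\int\chi'(v)(P_v-\ve)|v_y|\leq\int_{\{u_y<0\}}\chi'(u)(P_u-\ve)^+|u_y| .
\]
The last step holds because $v_y=0$ on $\{v>\psi\}$, while $v=u$ and $Dv=Du$ almost everywhere on $\{v=\psi>f\}$. Add the same inequality for $-\xi$, use the coarea formula, and let $\chi'$ concentrate at a regular value $t\in(k,h)$ of $u$. We obtain
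\[
4\int_t^h|e^{A^Tz}\xi|\,S(z)\,dz\leq\int_{\{u=t\}}(P_u-\ve)^+\,|\xi\times Du|\,\frac{d\ell}{|Du|}.
\]
By homogeneity, this holds for every $\xi\in\R^2$.

Take $\xi=e^{-A^Tt}\eta$ and integrate over $\eta$ in the unit circle. The integral of $|e^{A^T(z-t)}\eta|$ is the perimeter of an ellipse of area $\pi e^{\tau(z-t)}$, so it is at least $2\pi e^{\tau(z-t)/2}$. With $\lambda=e^{-\tau t}$, the integral of $|\xi\times Du|=\lambda|\eta\times e^{A^Tt}Du|$ is $4\lambda\tan\phi$. Put $s=(\lambda/\ve)^{2/3}$. The maximum of $(\lambda\cos\phi-\ve)\tan\phi$ is $\ve(s-1)^{3/2}$, attained at $\cos^3\phi=\ve/\lambda$. Writing $G(t)=\int_{\{u=t\}}d\ell/|Du|$, we get
\[
\lambda\ve(s-1)^{3/2}G(t)\geq2\pi\int_t^he^{\tau(z-t)/2}S(z)\,dz=\frac{3\pi\ve}{\tau}s^{3/4}\int_1^sr^{-7/4}\sqrt{r^3-1}\,dr,
\]
where $r=e^{2\tau(h-z)/3}$. Since $4(r^2+r+1)\geq3(r+1)^2$,
\[
r^{-7/4}\sqrt{r^3-1}\geq\frac{\sqrt3}{2}r^{-7/4}(r+1)\sqrt{r-1}=\frac2{\sqrt3}\frac{d}{dr}\Big(r^{-3/4}(r-1)^{3/2}\Big).
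\]
Hence $G(t)\geq\frac{2\sqrt3\,\pi}{\tau}e^{\tau t}$, and the result follows from $|\Omega|\geq\int_k^hG$.
\end{proof}

\section{Oscillation, uniqueness and stability}\label{secOsc}

For a bounded convex domain $\Omega$, the largest possible rise above the level $k$ is
\[
C_\Omega(k)=\sup_{u\in\cS(\Omega,k)}\ \sup_\Omega u-k .
\]
Its behaviour as $k\to-\infty$ depends on the sign of the determinant of $A$.

\begin{theorem}\label{osc}
Let $\tau>0$ and let $\Omega$ be a bounded convex domain of diameter $d$.
\begin{enumerate}
\item[i.] There are positive constants $c_1(A,\Omega)$ and $c_2(A)$ such that, whenever $\norm{e^{Ak}}$ is large enough,
\[
c_1\norm{e^{Ak}}^{-2}\leq C_\Omega(k)\leq c_2\,d^2\norm{e^{Ak}}^{-2}.
\]
This applies as $k\to+\infty$, and also as $k\to-\infty$ if $\det(A)<0$.
\item[ii.] If $\det(A)<0$, then $C_\Omega$ is bounded by a constant depending only on $A$ and $d$.
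\item[iii.] If $\det(A)=0$ and $d<\pi/\tau$, then $C_\Omega\leq-\frac1\tau\ln\cos(\tau d/2)$. If $\det(A)=0$ and $\Omega$ contains a large enough disk, then $C_\Omega$ is unbounded.
\item[iv.] If $\det(A)>0$, then $C_\Omega(k)=-k+O(1)$ as $k\to-\infty$.
\end{enumerate}
Items i and iv also hold for the oscillation of any minimal $\pi$-graph over $\Omega$ with constant boundary value $k$.
\end{theorem}

\begin{proof}
We start with the upper bounds. Choose $\xi$ with $m(k)=\norm{e^{Ak}}$ and apply Theorem~\ref{strip} with $w=d$. Since $m\geq e^{-\norm A}m(k)$ on $[k,k+1]$, there is $c=c(A)>0$ such that
\begin{align*}
E(h)&\geq c\,m(k)e^{-\tau k}&&\text{for }h\geq k+1,\\
X_h(k)&\geq c\,m(k)\sqrt{h-k}&&\text{for }k\leq h\leq k+1.
\end{align*}
As $E(k)=2de^{-\tau k}$, we have $h_*<k+1$ once $c\,m(k)>2d$. Then $X_{h_*}(k)=d$ gives the upper bound in i. Theorem~\ref{main} bounds $C_\Omega$ on every half-line $[k_0,\infty)$, so ii follows. It also gives the upper bound in iv.

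If $\det(A)=0$, take $\xi\in\ker A^T$. Then $m\equiv1$ and $X_h(k)=\frac1\tau\arccos e^{-\tau(h-k)}$. By \eqref{Eprime}, $h_*=k-\frac1\tau\ln\cos(\tau w)$ if $w<\pi/2\tau$, and $h_*=\infty$ otherwise. Letting $w\downarrow d/2$ proves the first part of iii.

For $w=\pi/2\tau$, Theorem~\ref{strip} provides minimal graphs of arbitrarily large oscillation over rectangles in the strip. The direction of the strip spans the image of $A$, so $e^{At}$ multiplies it by $e^{\tau t}$. Also, $e^{At}\xi$ stays bounded as $t\to-\infty$. So the isometries $(p,z)\mapsto(e^{At}p,z+t)$ move each of these graphs over one fixed disk. Proposition~\ref{replace} now gives the second part of iii.

For the lower bounds, let $v$ be any minimal graph over $\Omega$ with boundary value $k$, so that $v>k$ in $\Omega$. By \eqref{crit}, there is $r_0>0$ such that $Q(-\tau|p|^2/8)>0$ for $|p|\leq r_0$.

\begin{claim}\label{cl3}
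Let $0<r\leq r_0$ and $\delta=\tau r^2/8$. Suppose that $v>t$ on a closed disk in $\Omega$ with centre $p$ and radius $re^{\delta\norm A}\norm{e^{At}}$. Then $v(p)>t+\delta$.
\end{claim}

\noindent\emph{Proof of Claim \ref{cl3}.} Left translate the graph of $-\tau|\cdot|^2/8$ over the disk of radius $r$ so that its top is at $(p,t')$, with $t\leq t'\leq t+\delta$. These caps project into the given disk, and their boundaries lie at height at most $t$. The cap with $t'=t$ is strictly below the graph of $v$. A first contact would be interior, which the comparison of mean curvatures forbids.\hfill$\diamondsuit$

\medskip

Taking $t=k$ and $r$ a small multiple of $\norm{e^{Ak}}^{-1}$ gives the lower bound in i. If $\det(A)>0$, both eigenvalues of $A$ have positive real part, so $\norm{e^{At}}$ decays exponentially as $t\to-\infty$. Apply the claim with $r=r_0$ at the successive levels $k,\,k+\delta,\,k+2\delta,\dots$ below some $t_0$. If $t_0=t_0(A,\Omega)$ is negative enough, the sum of the radii is less than the inradius of $\Omega$. Hence $\max v\geq t_0$ for every $k<t_0$, which completes iv.
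\end{proof}

\begin{remark}\label{correction}
Theorems 3.3 and 3.5 of \cite{R} assert, for every $A$ with $\tau>0$, that $C_\Omega$ is unbounded and that the oscillation tends to infinity as $k\to-\infty$. By Theorem~\ref{osc}, this is true on convex domains when $\det(A)>0$. It fails when $\det(A)<0$, and on small domains when $\det(A)=0$. The argument in \cite{R} needs the curvature of the ellipses $e^{Az}\mathbb S^1$ to tend uniformly to zero, whereas for $\det(A)\leq0$ their width stays bounded as $z\to+\infty$.
\end{remark}

We close with the application to uniqueness and stability.

\begin{corollary}
Let $\tau>0$ and $\det(A)<0$. Then some smooth closed convex curve in $\raz$ bounds two distinct minimal $\pi$-graphs, and $\rar$ contains compact unstable minimal $\pi$-graphs.
\end{corollary}

\begin{proof}
Take $k=0$ and let $\xi$ be an eigenvector of $A^T$ with eigenvalue $\mu<0$, so that $m(z)=e^{\mu z}$. By \eqref{arch}, $X_h(0)\to0$ as $h\to0$ and as $h\to\infty$. Let $w=X_{h_0}(0)$ be its maximum. By \eqref{Eprime}, $E'\leq0$ everywhere and $E'<0$ for large $h$, so $h_*=\infty$.

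Theorem~\ref{strip} and Proposition~\ref{replace} give a smooth bounded convex domain $\Delta$, with closure in $\{|x|<w\}$, and a minimal graph over $\Delta$ with zero boundary values that rises above $h_0$. Theorems~\ref{MY} and~\ref{rado}, applied in the part of $\overline\Delta\times\R$ between $\{z=0\}$ and the arch of height $h_0$, give a second one that stays below $h_0$.

Next, choose $h$ with $\partial_hX_h(0)<0$. The Jacobi field $\partial_hf_h$ of $\cL$ equals $1$ at $x=0$, and by \eqref{arch} it is negative at $x=\pm X_h(0)$. It thus vanishes twice in between. So the second variation of $\cL$ at $f_h$ is negative on some compactly supported function $\eta(x)$. For a non-zero cutoff function $\chi$, the second variation of the area of the arch on $\eta(x)\chi(y/n)$ is then $-cn+O(1)$ with $c>0$. This is negative for large $n$.
\end{proof}

\end{document}
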